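\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\he}{{\mathscr E}}
\newcommand{\hf}{{\mathscr F}}
\newcommand{\hg}{{\mathscr G}}
\newcommand{\hh}{{\mathscr H}}
\newcommand{\hk}{{\mathscr K}}
\newcommand{\hl}{{\mathscr L}}
\newcommand{\hn}{{\mathscr N}}
\newcommand{\hr}{{\mathscr R}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Uniqueness of minimal Stinespring representations]
{\textsc{A short proof of the uniqueness of minimal Stinespring representations of multilinear maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A completely bounded multilinear map on C*-algebras can be factored as
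$$\Phi(a_1,\dots,a_k)=X_0\pi_1(a_1)X_1\cdots\pi_k(a_k)X_k,$$
with *-representations $\pi_i$ and bounded operators $X_i$, and factorizations of this kind with unbounded $X_i$ occur in noncommutative geometry. Christensen proved that two minimal factorizations of one map, bounded or not, are connected by closed injective operators whose polar decompositions give unitary equivalences of the *-representations. We give a short proof of his theorem in its full generality. It treats all the variables at once, and the polar decomposition is the only theorem on unbounded operators that it needs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a completely positive map from a C*-algebra into $B(\hh)$. By Stinespring's theorem \cite{St} it has the form $\varphi(a)=X^*\pi(a)X$, and a minimal pair $(\pi,X)$ is unique up to unitary equivalence \cite[Proposition 4.2]{Pa}. For completely bounded maps, results of Haagerup, Paulsen and Wittstock give the form $X_0\pi(a)X_1$, see \cite[Chapter 8]{Pa}. For completely bounded multilinear maps, Christensen and Sinclair \cite{CS} obtained
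$$\Phi(a_1,\dots,a_k)=X_0\pi_1(a_1)X_1\cdots\pi_k(a_k)X_k .$$

Uniqueness for a special class of representations of completely bounded linear maps was studied by Paulsen and Suen \cite{PS}. The general theorem is due to Christensen \cite{Ch}. He allows the $X_i$ to be closed unbounded operators, and so includes the forms $\langle a_0[D,a_1]\cdots[D,a_k]\xi,\xi\rangle$ of Connes' noncommutative geometry \cite{Co}. Given two minimal representations, with operators $X_i$ and $Y_i$, he finds closed injective operators $T_i$ which intertwine all the data.

His proof, the only earlier one we know of, obtains the $T_i$ from Halmos' theorem on two subspaces \cite{Hal}. It uses affiliated operators for the unitary equivalence and Kaplansky's density theorem for algebras without a unit. Its longest part is an induction on $k$, which yields the relations $T_iX_i=Y_iT_{i+1}$ on the appropriate domains. Each step introduces a new multilinear map, and one must show that a product $Y_{k-1}T_k$ is closable, that the two new representations are minimal, and that $T_{k-1}$ has not changed.

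The present article replaces this induction by one observation on vectors: a closed invariant subspace of a nondegenerate *-representation $\sigma$ of $A$ contains $v$ as soon as it contains $\sigma(A)v$. We take as the graph of $T_i$ the closed span of pairs of corresponding vectors from the two representations, and the observation gives all the relations $T_iX_i=Y_iT_{i+1}$ simultaneously. Halmos' theorem, Kaplansky's theorem and affiliated operators are not needed either.

The ingredients are old, and only their arrangement into a direct proof is claimed here. The closed span just mentioned and the identity \eqref{pair} below already appear in \cite{Ch}, where a possibly larger subspace serves as the graph. Defining an intertwiner by matching corresponding vectors is the standard method for minimal linear systems. It goes back to Helton \cite{He}, Arov \cite{Ar} and Ball and Cohen \cite{BC}; see \cite[Theorem 1.5]{BGH}, and \cite[Section 3]{AMS} for several noncommuting variables. The passage from a closed intertwiner to a unitary one is the classical argument associated with Naimark and Mackey. We prove what we need of all this below.

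\section{Minimal representations and a lemma on graphs}

By a \emph{representation} of a complex *-algebra $A$, with or without a unit, we mean a *-homomorphism $\pi:A\to B(\hk)$. It is \emph{nondegenerate} if $\pi(A)\xi=\{0\}$ forces $\xi=0$. Products of unbounded operators have their natural domains.

We use the polar decomposition \cite[Theorem 6.1.11]{KR} in the following form. If $T:\hk\to\hl$ is closed, densely defined and injective with dense range, then there is exactly one factorization $T=W|T|$ with $W:\hk\to\hl$ unitary and $|T|$ positive and self-adjoint.

The next definition is that of \cite{Ch}.

\begin{definition}\label{def}
Let $A_1,\dots,A_k$ be *-algebras, and let $\he$ and $\hf$ be dense subspaces of Hilbert spaces $\hg$ and $\hh$. Let $\Phi$ be a $k$-linear map from $A_1\times\dots\times A_k$ to the linear operators from $\he$ to $\hh$. An \emph{unbounded Stinespring representation} of $\Phi$ relative to $\he,\hf$ consists of representations $\pi_i:A_i\to B(\hk_i)$, $1\le i\le k$, and closed densely defined operators $X_i:\hk_{i+1}\to\hk_i$, $0\le i\le k$, where $\hk_0=\hh$ and $\hk_{k+1}=\hg$. It is required that for all $a_j\in A_j$, $\gamma\in\he$ and $\eta\in\hf$ the vectors
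$$X_0\pi_1(a_1)X_1\cdots\pi_k(a_k)X_k\gamma,\qquad
X_k^*\pi_k(a_k)X_{k-1}^*\cdots\pi_1(a_1)X_0^*\eta$$
are defined, and that the first equals $\Phi(a_1,\dots,a_k)\gamma$.

It is \emph{minimal} if for $1\le i\le k$ both of the spaces
\begin{align*}
\he_i&:=\operatorname{span}\{\pi_i(a_i)X_i\cdots\pi_k(a_k)X_k\gamma:\ a_j\in A_j,\ \gamma\in\he\},\\
\hf_i&:=\operatorname{span}\{\pi_i(a_i)X_{i-1}^*\cdots\pi_1(a_1)X_0^*\eta:\ a_j\in A_j,\ \eta\in\hf\}
\end{align*}
are dense in $\hk_i$. When the $X_i$ are bounded, $\he=\hg$ and $\hf=\hh$, we omit the word \emph{unbounded}.
\end{definition}

Minimality makes each $\pi_i$ nondegenerate, since a vector annihilated by $\pi_i(A_i)$ is orthogonal to $\he_i$.

\begin{lemma}\label{lem}
Let $\pi$ and $\rho$ be nondegenerate representations of a *-algebra $A$ on $\hk$ and $\hl$, put $\sigma=\pi\oplus\rho$, and let $\hr\subseteq\hk\oplus\hl$ be a closed subspace invariant under $\sigma(A)$.
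\begin{itemize}
\item[(a)] If $v\in\hk\oplus\hl$ and $\sigma(A)v\subseteq\hr$, then $v\in\hr$.
\item[(b)] If $\hr$ is the graph of a densely defined injective operator $T=W|T|$ with dense range, then $W\pi(a)W^*=\rho(a)$ for all $a\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\sigma(A)$ is closed under adjoints, it commutes with the orthogonal projection $P$ onto $\hr$.

(a) For all $a$ we have $\sigma(a)(v-Pv)=(I-P)\sigma(a)v=0$. Hence $v=Pv$ by nondegeneracy.

(b) By linearity we may assume $a=a^*$. For real $t$ put $U_t=e^{it\pi(a)}$ and $V_t=e^{it\rho(a)}$. The unitary $U_t\oplus V_t=e^{it\sigma(a)}$ commutes with $P$, so it maps the graph of $T$ onto itself. This says that
$$T=V_tTU_t^*=(V_tWU_t^*)(U_t|T|U_t^*).$$
By uniqueness of the polar decomposition, $V_tW=WU_t$. Differentiation at $t=0$ gives $\rho(a)W=W\pi(a)$.
\end{proof}

\section{Equivalence of minimal Stinespring representations}

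We state the two theorems of \cite[Section 3]{Ch}, beginning with the completely bounded case in one variable. That case needs no separate argument and will be read off from the general one.

\begin{theorem}[Christensen]\label{one}
Suppose that a completely bounded map $\varphi$ from a C*-algebra $\ca$ to $B(\hg,\hh)$ has the minimal Stinespring representations $\varphi(a)=X_0\pi(a)X_1=Y_0\rho(a)Y_1$, on $\hk$ and $\hl$ respectively. Then there is a closed, densely defined, injective operator $T=W|T|$ from $\hk$ to $\hl$ with dense range such that, for all $a\in\ca$,
\begin{gather*}
\rho(a)T\subseteq T\pi(a),\qquad W\pi(a)W^*=\rho(a),\\
TX_1=Y_1,\qquad T^*Y_0^*=X_0^*,\qquad Y_0T=X_0|\dom(T).
\end{gather*}
\end{theorem}

The general result is the following.

\begin{theorem}[Christensen]\label{main}
Let $(\hk_i,\pi_i,X_i)$ and $(\hl_i,\rho_i,Y_i)$ be minimal unbounded Stinespring representations of the same $k$-linear map $\Phi$, relative to the same spaces $\he,\hf$. Let $\he_i\subseteq\hk_i$ be as in Definition \ref{def}. Then there are closed, densely defined, injective operators $T_i:\hk_i\to\hl_i$ with dense range, $1\le i\le k$, whose polar decompositions we write as $T_i=W_i|T_i|$, with the following properties.
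\begin{itemize}
\item[(i)] If $a\in A_i$ and $\xi\in\dom(T_i)$, then $\pi_i(a)\xi\in\dom(T_i)$ and $T_i\pi_i(a)\xi=\rho_i(a)T_i\xi$.
\item[(ii)] $W_i$ is unitary, and $W_i\pi_i(a)W_i^*=\rho_i(a)$ for all $a\in A_i$.
\item[(iii)] If $\gamma\in\he$, then $X_k\gamma\in\dom(T_k)$ and $T_kX_k\gamma=Y_k\gamma$.
\item[(iv)] If $1\le i<k$ and $\xi\in\he_{i+1}$, then $\xi\in\dom(T_{i+1})$, $T_{i+1}\xi\in\dom(Y_i)$, $X_i\xi\in\dom(T_i)$ and $T_iX_i\xi=Y_iT_{i+1}\xi$.
\item[(v)] If $\xi\in\he_1$, then $\xi\in\dom(T_1)$, $T_1\xi\in\dom(Y_0)$ and $Y_0T_1\xi=X_0\xi$. If $\eta\in\hf$, then $Y_0^*\eta\in\dom(T_1^*)$ and $T_1^*Y_0^*\eta=X_0^*\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\sigma_i=\pi_i\oplus\rho_i$. For $a_j,b_j\in A_j$, $\gamma\in\he$ and $\eta\in\hf$, consider
\begin{align*}
x&=\pi_i(a_i)X_i\cdots\pi_k(a_k)X_k\gamma, &
x'&=\pi_i(b_i)X_{i-1}^*\cdots\pi_1(b_1)X_0^*\eta,\\
y&=\rho_i(a_i)Y_i\cdots\rho_k(a_k)Y_k\gamma, &
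y'&=\rho_i(b_i)Y_{i-1}^*\cdots\rho_1(b_1)Y_0^*\eta.
\end{align*}
We call $(x,y)$ a \emph{right pair} and $(x',y')$ a \emph{left pair} at $i$. By minimality the $x$'s and the $x'$'s each span a dense subspace of $\hk_i$, and the $y$'s and the $y'$'s each span a dense subspace of $\hl_i$.

Let $\hr_i\subseteq\hk_i\oplus\hl_i$ be the closed span of the right pairs at $i$. For every $(x,y)\in\hr_i$ and every left pair $(x',y')$ at $i$,
\begin{equation}\label{pair}
\langle x,x'\rangle=\langle y,y'\rangle .
\end{equation}
Indeed, by linearity and continuity we may take $(x,y)$ to be a right pair, and then both sides equal
$$\langle\Phi(b_1^*,\dots,b_{i-1}^*,\,b_i^*a_i,\,a_{i+1},\dots,a_k)\gamma,\eta\rangle .$$
The adjoints may be moved across the inner product because all the products in Definition \ref{def} are defined.

If $(x,y)\in\hr_i$ and $x=0$, then \eqref{pair} makes $y$ orthogonal to every $y'$, so $y=0$. In the same way $y=0$ implies $x=0$. Thus $\hr_i$ is the graph of a closed injective operator $T_i$. Its domain contains the $x$'s and its range contains the $y$'s, so both are dense. The operators $\sigma_i(a)$ map right pairs to right pairs, so they leave $\hr_i$ invariant. This is (i), and Lemma \ref{lem}(b) gives (ii).

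For (iii) and (iv), let $(x,y)$ be a right pair at $i+1$, which for $i=k$ shall mean a pair $(\gamma,\gamma)$ with $\gamma\in\he$. The vector $v=(X_ix,Y_iy)$ is defined by Definition \ref{def}, and $\sigma_i(a)v$ is a right pair at $i$ for every $a\in A_i$. By Lemma \ref{lem}(a), $v\in\hr_i$, that is,
$$X_ix\in\dom(T_i)\quad\text{and}\quad T_iX_ix=Y_iy .$$
For $i=k$ this is (iii). For $i<k$ we have $y=T_{i+1}x$ and the $x$'s span $\he_{i+1}$, so (iv) follows.

Finally, a right pair $(x,y)$ at $1$ satisfies $y=T_1x$ and
$$X_0x=\Phi(a_1,\dots,a_k)\gamma=Y_0y,$$
which gives the first half of (v). For $\eta\in\hf$ it also gives $\langle x,X_0^*\eta\rangle=\langle y,Y_0^*\eta\rangle$. This identity extends by linearity and continuity to all $(x,y)$ in the graph $\hr_1$ of $T_1$, and it is then the second half of (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Apply Theorem \ref{main} with $k=1$, $\he=\hg$ and $\hf=\hh$. Only the last equality remains. It holds because $\langle Y_0T\xi,\eta\rangle=\langle\xi,T^*Y_0^*\eta\rangle=\langle X_0\xi,\eta\rangle$ for $\xi\in\dom(T)$ and $\eta\in\hh$.
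\end{proof}

The operators constructed in \cite{Ch} are extensions of the $T_i$ above. Their graphs are the spaces $\hn_i\supseteq\hr_i$ of all $(x,y)$ which satisfy \eqref{pair} for every left pair at $i$. The proof covers this choice too. Each $\hn_i$ is closed, and it is invariant because $\sigma_i(A_i)$ preserves left pairs. So, as before, it is the graph of an injective operator with dense domain and range which satisfies (i) and (ii). Items (iii), (iv) and the first half of (v) pass to extensions. The second half of (v) is Lemma \ref{lem}(a) applied to the invariant subspace $\hn_1^\perp$ and the vector $(X_0^*\eta,-Y_0^*\eta)$.

\end{document}
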